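\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[totalwidth=15cm,totalheight=22cm,hmarginratio=1:1]{geometry}
\usepackage{hyperref}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
\newtheorem{oss}[teo]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Rep}{\mathcal{R}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\vol}{\mathrm{vol}}
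\newcommand{\Ree}{\operatorname{Re}}
\newcommand{\Imm}{\operatorname{Im}}

\title[Volumes of AdS moduli spaces]{Volumes of moduli spaces of anti-de Sitter structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the moduli spaces of closed anti-de Sitter $3$-manifolds have finite symplectic volume. We also compute the volume of the moduli space of globally hyperbolic structures whose $\B$-lengths satisfy a linear bound. It is given by the growth rate of a graded ring of sections over the augmented moduli space. We express this rate as an intersection number, deduce that it is rational, and evaluate it in genus two.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}
Let $S$ be a closed oriented surface of genus $g\geq2$, with Teichm\"uller space $\T$ and mapping class group $\Mod$. Wolpert (\cite{Wol83}, \cite{Wol86}) discovered that the form $\omega=\sum d\ell_i\wedge d\mathrm{tw}_i$, written in Fenchel-Nielsen coordinates, represents $2\pi^2\kappa$ on the Deligne-Mumford compactification $\Mbar_g$, where $\kappa$ is the first Mumford class. The volume of moduli space is therefore an intersection number and a rational multiple of $\pi^{6g-6}$, a fact at the root of Mirzakhani's work (\cite{Mir}). Tamburelli (\cite{Tam}) constructed both Fenchel-Nielsen coordinates and an augmented moduli space for globally hyperbolic maximal Cauchy-compact (GHMC) anti-de Sitter structures on $S\times\R$. Here we establish the anti-de Sitter version of Wolpert's theorem.\\

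The moduli space of all GHMC structures has infinite volume, which is a known obstacle to the quantisation of three-dimensional gravity (\cite{Ebe}). Anti-de Sitter geometry suggests a cut-off. For $0\leq e\leq 2g-2$, let $\Rep_e$ be the manifold of conjugacy classes of non-elementary representations $\pi_1(S)\to\PSL(2,\R)$ of Euler number $e$. It carries Goldman's form $\omega$, normalised to be the form above on $\Rep_{2g-2}=\T$. Let $\Lip(X,\rho)$ be the best Lipschitz constant of a $\rho$-equivariant map $\tilde X\to\mathbb H^2$, and put
\[
\D_e(K)=\{(X,\rho)\in\T\times\Rep_e \ | \ \Lip(X,\rho)<K\} \ .
\]
We denote by $V_e(K)$ the measure of a fundamental domain for $\Mod$ in $\D_e(K)$, with respect to the product of the symplectic volumes.

Up to finite covers, closed anti-de Sitter $3$-manifolds are the quotients of $\PSL(2,\R)$ by the pairs with $\Lip(X,\rho)<1$ (\cite{KR}, \cite{Kli}, \cite{Kas}). The quotients $\D_e(1)/\Mod$, for $e<2g-2$, are the moduli spaces of these manifolds (\cite{Tho}).\\

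\noindent{\bf Theorem A.} \emph{For every $0\leq e<2g-2$, the moduli space $\D_e(1)/\Mod$ of closed anti-de Sitter manifolds has finite volume. Moreover, on $K\geq1$ the function $K^{6g-6}V_e(K)$ is a polynomial of degree $6g-6$ in $K^2-1$ with positive coefficients.}\\

By Mess (\cite{Mess}), the remaining case $e=2g-2$ corresponds to GHMC structures. A curve of lengths $\ell^\pm$ in the two factors of $\T\times\T$ has $\B$-length $\ell_\B=\frac{\ell^++\ell^-}2+\tau\frac{\ell^+-\ell^-}2$, where $\tau^2=1$. The real part is the translation length along the axis and the imaginary part is the boost around it (\cite{Tam}). By Thurston's formula for the Lipschitz constant (\cite{Thu}), for $R=\log K$ the set $\D_{2g-2}(K)$ is, up to the order of the factors,
\[
\mathcal{GH}_R=\Big\{\ \sup_\gamma\frac{\Imm\ell_\B(\gamma)}{\Ree\ell_\B(\gamma)}<\tanh\frac R2\ \Big\} \ .
\]
In the coordinates of \cite{Tam} the volume form is $4^{3g-3}$ times Lebesgue measure.

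The augmented moduli space is the total space $\V$ of the bundle of regular quadratic differentials over $\Mbar_g$. Consider its algebraic sections
\[
Q_k=H^0(\V,\kappa^k)=\bigoplus_{m\geq0}H^0\big(\Mbar_g,\mathrm{Sym}^m\V^*\otimes\kappa^k\big) \ .
\]
These are higher genus analogues of quasimodular forms of weight $k$. Our main result is the following.\\

\noindent{\bf Theorem B.} \emph{The spaces $Q_k$ are finite dimensional, and the volume of $\mathcal{GH}_R/\Mod$ equals
\[
v_g\,(4\pi^2\sinh R)^{6g-6},\qquad\text{where}\qquad v_g=\limsup_{k\to\infty}\frac{\dim Q_k}{k^{6g-6}} \ .
\]
The number $(6g-6)!\,v_g$ is the top self-intersection of an explicit nef $\Q$-divisor, so $v_g$ is a positive rational number. In genus two the volume is $\frac{5873}{6075}\,\pi^{12}\sinh^6R$.}\\

The divisor is written down in Theorem \ref{thm:intersection}. The dependence on $R$ is the soft part of the statement, and most of the work goes into identifying $v_g$. Theorem B can also be read as an evaluation of the integral, over moduli space, of the Weil-Petersson volume of a ball for Thurston's metric. The closest earlier result we know is the asymptotic count of lattice points in such a ball, as $R\to\infty$, by Rafi and Souto (\cite{RS}). We do not know whether the volumes $V_e(1)$ in Theorem A are rational multiples of $\pi^{12g-12}$.

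We start from the parameterisation of $\D_e(K)$ by harmonic maps with proportional Hopf differentials, due to Deroin and Tholozan (\cite{DT}, \cite{Tho}; see also \cite{PW}). We show that it turns the symplectic form $K^2\omega\oplus(-\omega)$ into a K\"ahler form on a quasi-projective variety. The difficulty is that such a form may lose mass at infinity. We exclude this by means of a function of fast growth and constant Laplacian, whose existence reflects the product structure of $\T\times\T$.

\subsection*{Outline of the paper} Section \ref{sec:background} collects the tools. The K\"ahler forms are constructed in Section \ref{sec:kahler}, and Theorem A is proved in Section \ref{sec:closed}. Theorem B is proved in Section \ref{sec:main}, except for the value in genus two, which is found in Section \ref{sec:two}.

\section{Background material}\label{sec:background}
Throughout, $N=3g-3$, $n=2N$ and $dd^c=\frac i{2\pi}\partial\bar\partial$. Twists are oriented so that $\omega$ is a K\"ahler form on $\T$. We write $\K$ for canonical bundles and for relative dualising sheaves.

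\subsection{Harmonic maps} Let $Z\in\T$ and $\rho\in\Rep_e$. The equivariant harmonic map $f:\tilde Z\to\mathbb H^2$ depends smoothly on $(Z,\rho)$. It pulls the metric back to $q\,dz^2+(H+L)|dz|^2+\bar q\,d\bar z^2$, where the Hopf differential $q$ is holomorphic and, away from the zeros of $H$ and $L$,
\begin{equation}\label{eq:bochner}
HL=|q|^2,\qquad \Delta\log H=2(H-L),\qquad\Delta\log L=2(L-H) \ .
\end{equation}
The energy of $f$ is $E=\int_Z(H+L)$. The divisor $D$ of $\partial f$ has degree $d=2g-2-e$, and $q$ vanishes on it. The density $H$ defines a smooth metric on $\Lambda=\K(-D)$, with Chern form $\frac1{2\pi}(H-L)\,dx\,dy$.

Let $\W_0=T^*\T$. For $d>0$, let $\W_d$ be the complex manifold of triples $(Z,q,D)$ where $q$ has simple zeros and $D$ consists of $d$ of them. By \cite[Sections 10, 11]{Hit} and \cite{Wolf}, the map $(Z,q,D)\mapsto(Z,\rho)$ is a diffeomorphism from $\W_d$ onto an open subset of full measure of $\T\times\Rep_e$. It is onto if $d=0$. We denote by $X_q\in\T$ the Fuchsian representation with Hopf differential $q$, and by $H_q,L_q$ its densities. Thus $H_0$ is the hyperbolic metric of $Z$.

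\begin{lemma}\label{lm:max} Let $t\geq1$.
\begin{itemize}
\item[(a)] $L_q\leq|q|<H_q$ and $H_0\leq H_q\leq(1+\sup|q|/H_0)H_0$.
\item[(b)] If $|q|\leq1$ on a coordinate disc $\{|z|<1\}$, then $H_q(0)\leq8$.
\item[(c)] \emph{(\cite{DT})} Let $\rho\in\Rep_e$ have Hopf differential $q$, and assume $t>1$ or $d>0$. Then $H$ and $L$ both lie in $[tL_{q/t},tH_{q/t})$.
\item[(d)] $H_{q/t}\leq H_q\leq tH_{q/t}$.
\end{itemize}
\end{lemma}
\begin{proof} The harmonic map to $X_q$ is a diffeomorphism, so $L_q<H_q$. The rest of (a), and the first inequality of (d), follow from \eqref{eq:bochner} at an extremum of the relevant ratio. For (b), note that $\Delta\log H_q\geq2H_q-2$, while $8(1-|z|^2)^{-2}$ satisfies the opposite inequality.

For (c), wherever $H\geq tH_{q/t}$ we have $L\leq tL_{q/t}$, hence $H-L\geq t(H_{q/t}-L_{q/t})$. The strong maximum principle then allows $H/(tH_{q/t})$ to reach $1$ only if $t=1$ and $H\equiv H_q$, which forces $e=2g-2$. In the same way, $L/(tH_{q/t})$ could reach $1$ only for $e=2-2g$. The lower bounds come from $HL=|q|^2$. Finally, (c) contains the second inequality of (d).
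\end{proof}

\subsection{Deligne pairings} We describe a Hermitian metric $|\cdot|^2\exp(-\phi)$ by its weight $\phi$, so that its Chern form is $dd^c\phi$. Let $p$ be a family of curves and $\LL$ a Hermitian line bundle on it. The Deligne pairing $\langle\LL,\LL\rangle$ is a Hermitian line bundle on the base with Chern form $p_*(c_1(\LL)^2)$ (\cite{Del}). Adding a function $u$ to the weight of $\LL$ adds
\begin{equation}\label{eq:deligne}
\int_{\text{fibre}}u\,(c_1+c_1')
\end{equation}
to the weight of $\langle\LL,\LL\rangle$, where $c_1$ and $c_1'$ are the old and new Chern forms. For a flat projective family with singular fibres, a smooth metric on $\LL$ induces a continuous metric on $\langle\LL,\LL\rangle$ (\cite{Mor}). Over $\Mbar_g$, the bundle $\kappa=\langle\K,\K\rangle$ is ample.

\subsection{Volumes and currents} Let $Y$ be a smooth projective variety of dimension $n$. The volume $\vol(\LL)=\limsup n!\,h^0(\LL^k)/k^n$ extends continuously to real divisor classes. It is multiplied by the degree under generically finite pull-back, and it equals $\LL^n$ when $\LL$ is nef (\cite{Laz}).

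All our closed positive $(1,1)$-currents are smooth on a Zariski open set, and their products are integrated over that set. These integrals are finite (\cite{BEGZ}). We will use three further results.
\begin{itemize}
\item[(V1)] If $T\in c_1(\LL)$, then $\int T^n\leq\vol(\LL)$ (\cite{Bou}).
\item[(V2)] If $\LL$ is big, $\vol(\LL)$ is the limit of $\int(\frac1kdd^c\log\sum|s_j|^2)^n$, where $(s_j)$ is a basis of $H^0(\LL^k)$ (\cite[Theorem 11.4.11]{Laz}).
\item[(V3)] $(\int T'\wedge T^{n-1})^n\geq(\int T'^n)(\int T^n)^{n-1}$ (\cite[Theorem 6.1]{DDL}).
\end{itemize}

Let $B=\{\sigma=0\}$ be a divisor in $Y$ and put $\eta=-\log|\sigma|^2$, for a smooth metric chosen so that $\eta\geq2$. Outside $B$, the form $dd^c\eta$ agrees with a smooth representative of $[B]$. Suppose that a positive form on $Y\setminus B$ is written $T=\theta+dd^c\phi$, with $\theta$ smooth and closed on $Y$ and $\phi-C\eta$ bounded above. Then $T$ extends to a closed positive current in the class $[\theta]+C[B]$.

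\begin{lemma}\label{lm:comparison} Let $T,T'$ be closed positive currents on $Y$, with $T$ a K\"ahler form on $Y\setminus B$. Suppose that $T'=T+dd^cu$ on $Y\setminus B$, where $u$ is smooth outside an algebraic set along which it tends to $-\infty$. Let $\Psi\geq0$ be a smooth function on $Y\setminus B$ with $\int|dd^c\Psi\wedge T^{n-1}|<\infty$. If $u-\epsilon(\eta+\Psi)$ is bounded above for every $\epsilon>0$, then $\int T'^n\leq\int T^n$.
\end{lemma}
\begin{proof} The function $G=u-\epsilon(\eta+\Psi)$ is at most $C_\epsilon-\epsilon\eta/2$. So the sets $U_r=\{G\geq-r\}$ are compact and exhaust the locus where $u$ is smooth. If $-r$ is a regular value, Stokes' theorem gives $\int_{U_r}dd^cG\wedge T^{n-1}\leq0$. Hence
\[
\int_{U_r}T'\wedge T^{n-1}\leq\int T^n+\epsilon\int|dd^c(\eta+\Psi)\wedge T^{n-1}| \ ,
\]
and the last integral is finite. Let $r\to\infty$, then $\epsilon\to0$, and apply (V3).
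\end{proof}

\section{K\"ahler structures on the deformation spaces}\label{sec:kahler}

\subsection{Goldman's form} Let $P_d$ be the weight of $\langle\Lambda,\Lambda\rangle$ over $\W_d$, for the metric defined by $H$, and let $E_d:\W_d\to\R$ be the energy. In the Fuchsian case, the splitting into types given below is known from \cite{BMS}, \cite{SS} and \cite{MST}. For general Higgs bundles compare \cite{CTW}. We need an explicit potential.

\begin{prop}\label{prop:goldman} There are a real constant $a\neq0$ and a $2$-form $\Theta$ on $T^*\T$, both independent of $d$, such that on $\W_d$
\[
\rho^*\omega=\Omega_d+\Theta,\qquad\Omega_d=dd^c(2\pi^2P_d+aE_d) \ .
\]
The form $\Theta$ is the real part of a constant multiple of the canonical holomorphic symplectic form.
\end{prop}
\begin{proof} Let $p:\mathcal C\to\W_d$ be the universal curve. On a fibre, the flat connection is $A+\psi$, where $A$ is the Chern connection of $\Lambda^{-1}=f^*T\mathbb H^2$ and $\psi=df=\alpha+\bar\beta$. Here $\alpha$ is the canonical section of $\K\Lambda^{-1}=\Oo(D)$ and $\beta=q/\alpha$, so both are holomorphic on $\mathcal C$.

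Take local coordinates $(z,s_j)$ on $\mathcal C$ and smooth lifts $\partial_{s_j}+v_j\partial_z$ of the coordinate fields of the base, defined along entire fibres. Extend $\alpha$ and $\beta$ to $(1,0)$-forms on $\mathcal C$ by replacing $dz$ with $dz-\sum v_jds_j$. Extend $A$ as the Chern connection over $\mathcal C$.

Let $F$ be the curvature of $A+\psi$ and $(\cdot,\cdot)$ the Killing form. The vertical part of $F$ is zero and its mixed part represents the variation of $\rho$. So $\rho^*\omega$ is a universal multiple of $p_*(F,F)$. The two summands of the Cartan decomposition are orthogonal, and the transgression formula reduces to
\[
(F,F)=(F_A,F_A)+d(\psi,d_A\psi) \ .
\]
The first term pushes forward to a multiple of $dd^cP_d$. The $3$-form $(\psi,d_A\psi)$ is a non-zero multiple of
\[
\Ree(\alpha\wedge d_A\beta+\beta\wedge d_A\alpha)+\Ree(\bar\alpha\wedge d_A\alpha+\bar\beta\wedge d_A\beta) \ .
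\]
Only the components containing $dz\wedge d\bar z$ survive under $p_*$. Both $\alpha\wedge d_A\beta$ and $\beta\wedge d_A\alpha$ push forward to $-\sum_j(\int q\,\partial_{\bar z}v_j\,dz\wedge d\bar z)\,ds_j$. This is a multiple of the Liouville form of $T^*\T$, and it accounts for $\Theta$.

Neither $\bar\alpha$ nor $\bar\partial\alpha$ contains $dz$, so $\bar\alpha\wedge\bar\partial\alpha$ and its conjugate push forward to zero. Therefore
\[
p_*(\bar\alpha\wedge d_A\alpha)=\partial\,p_*(\alpha\wedge\bar\alpha)=-2i\,\partial\!\int H \ .
\]
The same holds for $\beta$, with $L$ in place of $H$. The real parts add up to a non-zero multiple of $d^cE_d$.

It remains to find the coefficient of $dd^cP_d$. On the zero section of $\W_0$ the other two terms vanish, and Wolpert's formula (\cite{Wol86}) reads $\omega=2\pi^2p_*(c_1(\K)^2)$.
\end{proof}

\subsection{Proportional Hopf differentials} Put $t=K^2\geq1$, and assume from now on that $t>1$ or $d>0$. Define
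\[
\Phi_t:\W_d\to\T\times\Rep_e,\qquad\Phi_t(Z,q,D)=(X_{q/t},\rho) \ .
\]
For $d=0$, the value $t=-1$ would give the parameterisation by maximal surfaces used in \cite{Tam}.

\begin{lemma}\label{lm:diffeo} $\Phi_t$ is a diffeomorphism onto an open subset of full measure of $\D_e(K)$.
\end{lemma}
\begin{proof} Tholozan proved that the smooth map $(Z,\rho)\mapsto(X_{q/t},\rho)$ is a homeomorphism from $\T\times\Rep_e$ onto $\D_e(K)$ (\cite[Theorem 1 and Corollary 3]{Tho}). We adapt his argument to see that it is an immersion.

The differential of the energy is a fixed multiple of the Hopf differential. So $X=X_{q/t}$ exactly when $Z$ is critical for $\mathcal F=tE(\cdot,X)-E(\cdot,\rho)$, and we must show that this critical point is non-degenerate. Identify $X$ with $Z$ by the harmonic diffeomorphism. Then
\[
\nu=t\,g_X-f^*g_{\mathbb H^2}=\big(t(H_{q/t}+L_{q/t})-(H+L)\big)|dz|^2
\]
is a conformal metric on $Z$, because $(tH_{q/t}-H)(tH_{q/t}-L)>0$ by Lemma \ref{lm:max}(c). Let $Z_s$ be a path through $Z$ with non-zero velocity, and let $u_s:Z_s\to X$ be harmonic. Then
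\[
\mathcal F(Z_s)\geq tE(u_s)-E(f\circ u_s)=\mathcal F(Z)+2\int|\bar\partial u_s|^2_\nu \ ,
\]
since the middle term is the energy of $u_s$ for the target metric $\nu$, whose area is $\mathcal F(Z)$. The Beltrami coefficient of $u_s^{-1}$ is $s\mu+O(s^2)$, where $\mu\neq0$ represents the velocity. So the last integral is at least $cs^2$ for small $s$, with $c>0$.
\end{proof}

Let $\omega_t=\Phi_t^*(t\omega\oplus(-\omega))$. Since $\Theta$ is homogeneous of degree one in $q$, its two contributions cancel:
\begin{equation}\label{eq:omegat}
\omega_t=dd^c\Big(2\pi^2\big(tP_0(q/t)-P_d\big)+a\big(tE_0(q/t)-E_d\big)\Big) \ .
\end{equation}

\begin{prop}\label{prop:kahler} The form $\omega_t$ is K\"ahler, and $K^nV_e(K)=\frac1{n!}\int_{\W_d/\Mod}\omega_t^n$.
\end{prop}
\begin{proof} The form is closed and of type $(1,1)$ by \eqref{eq:omegat}, and it is non-degenerate by Lemma \ref{lm:diffeo}. Its signature at a given point is thus independent of $t$, and we may let $t\to\infty$. The smooth form $\Omega_0$ is invariant under $q\mapsto-q$ and restricts to $\omega$ on the zero section. Hence, if $\pi$ is the projection to $\T$,
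\[
\omega_t=t\,\pi^*\omega-\Omega_d+O(1/t) \ .
\]
It suffices to check that $-\Omega_d$ is positive on the fibres of $\pi$. There $\Theta$ vanishes, so $\Omega_d$ is Goldman's form. This is a universal non-zero multiple of the K\"ahler form of the moduli space of Higgs bundles (\cite{Hit}). The multiple is negative, because the differential $q\mapsto\bar q/H_0$ of $q\mapsto X_q$ at $0$ is antilinear. The formula for the volume follows by expanding $(t\omega\oplus(-\omega))^n$.
\end{proof}

\section{Closed anti-de Sitter manifolds}\label{sec:closed}
We now bound the potentials $P_d$ at infinity.

\begin{defi} A \emph{model} of $\W_d$ is a smooth projective variety $Y$ with a simple normal crossing divisor $B$, such that $Y\setminus B$ is a finite cover of a dense Zariski open subset of $\W_d/\Mod$. We require that the zeros of $q$ be simple and labelled over $Y\setminus B$, and that the curves marked by these zeros extend to a family of stable pointed curves over $Y$.
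\end{defi}

Models exist by stable reduction and resolution of singularities. If $\W_d/\Mod$ is disconnected we treat one component at a time. Integrals, volumes and intersection numbers on a model are always divided by the degree of the cover. The weight of a line bundle that extends to $Y$ is regarded as a function, by subtracting a continuous weight of the extension.

\begin{lemma}\label{lm:growth} On every model, $P_d=O(\eta)$.
\end{lemma}
\begin{proof} Fix a smooth metric on $\Lambda$ over the compact family. Its Chern form has bounded total variation on the fibres. So does the Chern form of $H$, because $|H-L|\leq H_q-L_q$ by Lemma \ref{lm:max}(c). In view of \eqref{eq:deligne}, we need only show that the two weights of $\Lambda$ differ by $O(\eta)$, uniformly on each fibre.

The family is algebraic. So every point of a fibre is the centre of a coordinate disc of radius $\exp(-C\eta)$ on which $\log|q|\leq C\eta$ and the reference weight is $O(\eta)$. After rescaling, Lemma \ref{lm:max}(b) gives $\log H_q\leq O(\eta)$.

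Remove discs of radius $\exp(-C'\eta)$ around the zeros of $q$, with $C'$ large. On the complement $\log|q|=O(\eta)$, and the relations $H,L\leq H_q$ and $HL=|q|^2$ give $\log H=O(\eta)$. Inside a removed disc, the weight is $\log H$ or $\log(H/|z|^2)$. It is $O(\eta)$ on the boundary, and its Laplacian is bounded in absolute value by $2H_q$. For $C'$ large, the maximum principle shows that it is $O(\eta)$ inside as well.
\end{proof}

\begin{proof}[Proof of Theorem A] Fix $t$. Lemma \ref{lm:max}(c) bounds $|tE_0(q/t)-E_d|$ by $t\int(H_{q/t}-L_{q/t})=4\pi t(g-1)$. Lemma \ref{lm:max}(d) and \eqref{eq:deligne} show that $P_0(q/t)-P_0(q)$ is bounded. So \eqref{eq:omegat} becomes
\begin{equation}\label{eq:bounded}
\omega_t=2\pi^2dd^c\big(tP_0-P_d+O(1)\big) \ .
\end{equation}
By Lemma \ref{lm:growth} and Proposition \ref{prop:kahler}, $\omega_t$ extends to a closed positive current on a model. Hence $V_e(K)$ is finite.

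Let $T$ be the form $\omega_2$ of $\W_0$, pulled back to $\W_d$, and let $\Xi$ be the form $\omega_1$ of $\W_d$. Both are K\"ahler. By \eqref{eq:bounded}, the forms $\omega_t$ and $(t-1)T+\Xi$ differ by $dd^c$ of a bounded function. Applying Lemma \ref{lm:comparison} in both directions, with $\Psi=0$, we get
\[
K^nV_e(K)=\sum_{j=0}^n\frac{(K^2-1)^j}{j!\,(n-j)!}\int T^j\wedge\Xi^{n-j} \ .
\]
All these integrals are positive.
\end{proof}

For $d=0$ the same argument applies with $\Xi=0$. With $R=\log K$, it gives
\begin{equation}\label{eq:fuchsian}
V_{2g-2}(K)=(4\pi^2\sinh R)^n\,\frac1{n!}\int\hat T^n,\qquad\hat T=\frac T{2\pi^2} \ .
\end{equation}
The form $\hat T$ is the Chern form of a metric on $\kappa$ of weight $\phi=P_0+O(1)$. It remains to compute its mass.

\section{The volume of the augmented moduli space}\label{sec:main}
Let $\overline\V=\Pp(\V\oplus\Oo)$ be the projective completion of $\V$, with divisor at infinity $D_\infty$. Fix a smooth Hermitian norm $\|\cdot\|$ on $\V$, so that $\log(1+\|q\|^2)$ is a smooth weight for $D_\infty$. From now on $Y$ is a model of $\W_0$ that maps to $\overline\V$.

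\subsection{An algebraic formula} Up to constant factors, the hyperbolic metric of a fibre lies between $\eta^{-2}h$ and $h$, where $h$ is a smooth metric on $\K^{-1}$ over the unpointed stable family (\cite{Wol90}). In particular $\sup|q|/H_0\leq C\eta^2\|q\|$. Lemma \ref{lm:max}(a) and \eqref{eq:deligne} then give
\begin{equation}\label{eq:twosided}
-C\log\eta\leq\phi\leq(2g-2)\log(1+\|q\|^2)+C\log\eta \ .
\end{equation}

\begin{teo}\label{thm:mass} For every integer $b\geq2g-2$ we have $\int\hat T^n=\vol(\kappa+bD_\infty)$.
\end{teo}
\begin{proof} By \eqref{eq:twosided}, for every $\epsilon>0$ the form $\hat T$ extends to a positive current in $\kappa+bD_\infty+\epsilon B$. By (V1) and continuity of the volume, $\int\hat T^n\leq\vol(\kappa+bD_\infty)$. In particular this class is big.

For the converse we construct a function $\Psi$. Equation \eqref{eq:omegat} gives $T-\Omega_0=dd^c\Psi'$, where
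\[
\Psi'=4\pi^2\big(P_0(q/2)-P_0(q)\big)+2a\big(E_0(q/2)-E_0(q)\big)=-aE_0(q)+O(1) \ .
\]
Write $T=2\omega'-\omega''$, where $\omega'$ and $\omega''=\Omega_0+\Theta$ come from the two factors of $\T\times\T$. Each has rank $2N$, so $\omega''\wedge T^{n-1}=-\frac12T^n$. The form $\Theta$ has type $(2,0)+(0,2)$, so $\Theta\wedge T^{n-1}=0$. Therefore
\[
dd^c\Psi'\wedge T^{n-1}=\tfrac32\,T^n \ ,
\]
which is integrable. Moreover $E_0(q)\geq2\int|q|\geq c\|q\|$, with $c>0$ uniform over $\Mbar_g$. Thus, for a suitable constant $C$, the function $\Psi=C-\Psi'/a$ satisfies $\Psi\geq c\|q\|$.

Let $(s_j)$ be a basis of sections of $k(\kappa+bD_\infty)$ on $Y$, viewed over $Y\setminus B$ as sections of $\kappa^k$. By \eqref{eq:twosided},
\[
u=\tfrac1k\log\textstyle\sum|s_j|^2-\phi\leq b\log(1+\|q\|^2)+C\log\eta \ .
\]
So $u-\epsilon(\eta+\Psi)$ is bounded above for every $\epsilon>0$. Lemma \ref{lm:comparison} and (V2) give $\vol(\kappa+bD_\infty)\leq\int\hat T^n$.
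\end{proof}

\begin{prop}\label{prop:finite} The spaces $Q_k$ are finite dimensional, and $v_g=\frac1{n!}\int\hat T^n$.
\end{prop}
\begin{proof} The sections of $k(\kappa+bD_\infty)$ on $\overline\V$ are the elements of $Q_k$ of degree at most $bk$ in $q$. By Theorem \ref{thm:mass}, it suffices to find one $b$ for which these exhaust $Q_k$ for all $k$.

Put $b_0=2g-2$. Suppose that $s\in Q_l$ is non-zero and homogeneous of degree at least $r(b_0+1)l$, with $r$ a positive integer. Let $k$ be sufficiently divisible and $0\leq i<r$. Multiply the elements of $Q_k$ of degree at most $b_0k$ by $s^{ik/(lr)}$ and by a non-zero section of $\kappa^{k-ik/r}$ on $\Mbar_g$. This produces $r$ subspaces of $Q_{2k}$ whose ranges of degrees are disjoint and bounded by a fixed multiple of $k$. The volume in Theorem \ref{thm:mass} is positive and does not depend on $b$, so $r\leq2^n$.
\end{proof}

Together with \eqref{eq:fuchsian}, this proves the first sentence of Theorem B.

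\subsection{Degenerating families} Let $\gamma$ be a holomorphic arc in $Y$ that meets $B$ only at $z=0$. We attach to it combinatorial data similar to the level graphs of \cite{BCGGM}.

Let $G$ be the dual graph of the pointed stable curve over $\gamma(0)$. The edge of a node $xy=z^l$ has length $l$, and each marked point $\{x=0\}$ contributes a half-line. The fibre $Z_z$ maps to $G$ as follows. The circle $|x|=|z|^s$, in a neck or around a marked point, goes to the point at distance $s$ along the corresponding edge. The remaining parts go to the vertices.

Since $q$ vanishes only at the marked points, there is a continuous function $f$ on $G$, affine on edges, such that
\[
|q|\asymp|z|^{-f}\,|dx/x|^2 \ .
\]
Over a vertex, $|dx/x|^2$ stands for any fixed metric. We put $f^+=\max(f,0)$, and we let $m_j\in\mathbb N$ be the absolute slope of $f$ on the edge $j$.

Call an edge \emph{inessential} if its circles bound discs in $Z_z$. Such edges form trees attached to the rest of $G$, which we call the core. Along them $f$ decreases away from the core, and $m_j-2$ is the number of zeros in the disc. Set $r_j=m_j-2$ for inessential edges and $r_j=m_j$ for the others. Finally, let $k_v$ be the degree, on the component $v$, of the pull-back of the dualising sheaf of the unpointed stable curve. Define
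\begin{equation}\label{eq:slope}
c(\gamma)=\sum_vk_vf^+(v)-\frac14\sum_jr_j^2\;\mathrm{length}\big(j\cap\{f>0\}\big) \ .
\end{equation}

\begin{lemma}\label{lm:slope} As $z\to0$, we have $\phi(\gamma(z))=(c(\gamma)+o(1))\log|z|^{-2}$.
\end{lemma}
\begin{proof} Let $u$ be the continuous function on $G$ that equals $f^+$ on the core and that, moving away from the core, has slope $-r_j$ where $f>0$ and slope $0$ elsewhere. We claim that, uniformly on $Z_z$,
\begin{equation}\label{eq:tropical}
H_q/H_0=|z|^{-u+o(1)} \ .
\end{equation}
At distance $s$ from the core, $H_0=|z|^{2s+o(1)}|dx/x|^2$. Apply Lemma \ref{lm:max}(b) to a disc of radius comparable to $|z|^{f^+/2}$ in the coordinate $\log x$. It gives $H_q\leq C|z|^{-f^+}|dx/x|^2$. Since also $H_q\geq\max(|q|,H_0)$, the claim holds over the core and over $\{f\geq0\}$.

The rest of $Z_z$ is a union of discs $\{|x|\leq r\}$, where $x$ is now a coordinate on the whole disc. On the boundary of such a disc we have just seen that
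\[
|z|^{o(1)}r^{-2}|dx|^2\leq H_q\leq Cr^{-2}|dx|^2 \ .
\]
The upper bound persists inside, because $\log H_q$ is subharmonic. Then $\Delta\log H_q\leq2Cr^{-2}$, so the lower bound persists too. This proves \eqref{eq:tropical}.

Both sides of the statement scale in the same way under base change. After a base change and blow-ups, we may thus work on a regular semistable family whose components $C_v$ include all the break points of $u$. Let $U=\frac12\sum u(v)C_v$, and pull $\K$ back from the unpointed stable family. By \eqref{eq:tropical}, the weight $\log H_q$ differs by $o(\log|z|)$ from a smooth weight of the $\Q$-line bundle $\K+U$. By \eqref{eq:deligne}, the same is true of the Deligne pairings. So the coefficient of $\log|z|^{-2}$ in $\phi$ is
\[
2\,\K\cdot U+U^2=\sum_vk_vu(v)-\frac14\int_G(u')^2=c(\gamma) \ .\qedhere
\]
\end{proof}

\begin{oss} Along a ray $q/z$ with simple zeros, $c=(2g-2)-\frac{4g-4}{12}=\frac53(g-1)$. This is the coefficient with which the tautological class enters the expression for $\kappa$ coming from the tau function of Korotkin and Zograf (\cite{KZ}).
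\end{oss}

\subsection{An intersection number} Let $y\in B$, and let $x_1,\dots,x_l$ be local equations of the components of $B$ through $y$. Near a general point of a component $v$ of the fibre over $y$, the differential $q$ is a unit times a monomial $x^{-\alpha_v}$, with $\alpha_v\in\mathbb Z^l$. If the $x_i$ vanish to orders $\nu=(\nu_i)$ along an arc through $y$, then $f(v)=\alpha_v\cdot\nu$.

We call the model \emph{adapted} if no $\alpha_v$ has entries of both signs. Only finitely many vectors $\alpha_v$ occur. So we can reach an adapted model by subdividing the cone complex of $B$ along the hyperplanes $\alpha_v\cdot\nu=0$ and passing to a smooth projective refinement.

For each component $B_i$ of $B$, let $c_i\in\Q$ be the value of \eqref{eq:slope} on an arc transverse to $B_i$ at a general point.

\begin{teo}\label{thm:intersection} On an adapted model, the $\Q$-divisor $A=\kappa+\sum c_iB_i$ is nef, and $v_g=A^n/n!$.
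\end{teo}
\begin{proof} Fix $y\in B$. The numbers $k_v$, $m_j$, $r_j$ and the direction in which $f$ decreases on each edge are the same for all arcs through $y$. An edge with $m_j=0$ does not contribute to \eqref{eq:slope}. On any other edge, the length of $\{f>0\}$ is the drop of $f^+$ divided by $m_j$. As the model is adapted, it follows that $c(\gamma)=\sum c_i(y)\nu_i$ is a linear function of $\nu$.

Work in a local frame of $\kappa$, and complete the $x_i$ to coordinates centred at $y$. For $C$ large, $\phi'=\phi+C\log|x_1\cdots x_l|^2$ extends to a plurisubharmonic function. The function
\[
M(s)=\sup\{\phi'(x) \ | \ \log|x_i|^2\leq-s_i,\ 1\leq i\leq n\}
\]
is convex. Its slope at infinity in a positive integral direction $\nu$ is minus the Lelong number of $\phi'$ along almost every arc $x_i=\lambda_iz^{\nu_i}$ (\cite{Kis}). By Lemma \ref{lm:slope}, this slope is $-\sum_{i\leq l}(C-c_i(y))\nu_i$. Convexity now gives $M(s)\leq-\sum_{i\leq l}(C-c_i(y))s_i+O(1)$. In other words,
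\[
\phi+\sum_{i\leq l}c_i(y)\log|x_i|^2
\]
is bounded above near $y$, and hence is plurisubharmonic. Its Lelong number at $y$ is zero, again by Lemma \ref{lm:slope}. By semicontinuity its generic Lelong number along each $B_i$ is zero as well, so $c_i(y)=c_i$.

We have shown that $\hat T$ extends to a positive current in the class $A$ all of whose Lelong numbers vanish. Such a class is nef (\cite{Dem}). For $b=2g-2$, the divisor $bD_\infty-\sum c_iB_i$ is effective by \eqref{eq:twosided}. Using (V1) and Theorem \ref{thm:mass},
\[
\int\hat T^n\leq\vol(A)=A^n\leq\vol(\kappa+bD_\infty)=\int\hat T^n \ .
\]
Proposition \ref{prop:finite} concludes the proof.
\end{proof}

\section{Genus two}\label{sec:two}
We evaluate $v_2$ by classical invariant theory.

\subsection{Sextics and quadratics} Away from the divisor $\delta_1$ of curves with a separating node, a point of $\V$ is a curve $y^2=f(x)$ with a differential $q=p(x)\,dx^2/y^2$. Here
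\[
f=\sum_{|j|\leq3}f_jx^{3+j},\qquad p=\sum_{|j|\leq1}p_jx^{1+j} \ ,
\]
and the sextic $f$ has no triple root. The excluded sextics have codimension two. Moreover $\kappa=2\lambda+\delta_1$ (\cite{Mum}), and the Hodge bundle $\lambda$ has the frame $\zeta=\frac{dx}y\wedge\frac{x\,dx}y$. So the sections of $\kappa^k$ away from $\delta_1$ are the expressions $F(f,p)\zeta^{2k}$, where $F$ is an $\mathrm{SL}_2$-invariant polynomial of degree $2k$.

A family transverse to $\delta_1$ at a general point is
\begin{equation}\label{eq:family}
f_j=z^{|j|}f_j^0,\qquad p_j=z^{|j|}p_j^0 \ .
\end{equation}
Rescaling $x$ by $z^{\pm1}$ exhibits the two elliptic components. It also shows that the $p_j^0$ are fibre coordinates on $\V$ and that $\zeta$ has a simple pole. Thus $\zeta^2$ has a simple pole as a section of $\kappa$. Hence $Q_k$ consists of the invariants of degree $2k$ that vanish to order at least $k$ along \eqref{eq:family}.

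Let $h$ be the hyperplane class of $\Pp^9/\!/\mathrm{SL}_2$. The strictly semistable locus of this quotient is the image of the line $C=\{(f_0x^3,p_0x)\}$, whose stabiliser is the normaliser of the diagonal torus. Transversally to the orbits, the normal bundle of $C$ is $\Oo(1)$ in each of the weights $\pm2,\pm3$, and $\Oo(1)^2/\Oo=\Oo(2)$ in the weights $\pm1$. By Luna's slice theorem, the order along \eqref{eq:family} defines a weighted blow-up, in which the coordinate of weight $j$ has order $|j|$. If $\Sigma$ is its exceptional divisor, then $v_2=\vol(2h-\Sigma)/6!$.

The graded piece of order $2s$ of $\Oo(2kh)$ along $C$ is
\begin{equation}\label{eq:graded}
\Big(\bigoplus_{a,b}\Oo_C\big(2k-w(a)-w(b)\big)\Big)^{\mathbb Z/2},\qquad w(a)=2a_1+a_2+a_3 \ .
\end{equation}
Here $a,b\in\mathbb N^3$ satisfy $\sum ja_j=\sum jb_j=s$, and the involution exchanges $a$ and $b$. The pieces of odd order are zero.

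\begin{lemma} The divisor $2h-\Sigma$ is nef.
\end{lemma}
\begin{proof} For $2s=k$ all the degrees in \eqref{eq:graded} are non-negative, so the divisor is nef on $\Sigma$. We show that the spaces $Q_k$ have at most one common zero outside $\Sigma$. Let $(f,p)$ be a common zero that is stable, which means that no root of $p$ is a triple root of $f$.

Since $\kappa$ is ample, $f$ has a root of multiplicity at least three, say at $x=0$. The resultant of $f$ and $p$ has degree $8$ and order $6$, so it lies in $Q_4$. Hence $f$ and $p$ share a root, say $\infty$. Stability gives $p(0)\neq0$, $\deg p\leq1$ and $\deg f\in\{4,5\}$.

The sextic covariant $J=f'p-3fp'$ vanishes at $z=0$ along \eqref{eq:family}, so its invariants of degree $k$ lie in $Q_k$. Hence $J$ has a root of multiplicity at least four. But $J$ has degree $3$, $4$ or $5$ and is divisible by $x^2$. The root must therefore be $0$, and $f$ is a multiple of $x^5$.

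The space of quadratic forms on sextics and the space of sextic forms on quadratics have the same irreducible constituents. So there is an invariant of bidegree $(2,6)$ that equals $f_2f_{-2}$ when $p=x$. It has order $4$ and lies in $Q_4$. It does not vanish at $(x^5,p)$ if $\deg p=1$, since this pair is equivalent to a pair $((x+c)^5,x)$ with $c\neq0$, up to scalars. Only the point $(x^5,1)$ is left.
\end{proof}

\begin{prop} $v_2=\dfrac{5873}{24883200}$.
\end{prop}
\begin{proof} By the lemma and asymptotic Riemann-Roch, we may count all invariants of degree $2k$ and subtract the Euler characteristics of the pieces \eqref{eq:graded} with $2s<k$.

The ten weights of $(f,p)$ are the roots of $\Pi(x)=x^2(x^2-1)^2(x^2-4)(x^2-9)$. In degree $m$, the multiplicity of the weight $j$ is given to leading order by $\frac{m^8}{9!}\beta(j/m)$, where $\beta$ is the spline of integral one with these knots. The number of invariants is the difference of the multiplicities of the weights $0$ and $1$. By the Molien-Weyl formula it is asymptotic to
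\[
-\frac{\beta''(0)}{2\cdot9!}\,m^6=-\frac{m^6}{1440}\sum_{j=1}^3\operatorname*{Res}_{x=j}\frac{x^6}{\Pi(x)}=-\frac{m^6}{1440}\Big(\frac{47}{1152}-\frac4{45}+\frac{27}{640}\Big) \ .
\]
For $m=2k$ this is $\frac{17}{64800}k^6$.

There are asymptotically $s^2/12$ vectors $a$ with $\sum ja_j=s$, and the mean of $w(a)$ over them is asymptotic to $17s/18$. So the quantity to subtract is asymptotic to
\[
\frac12\int_0^{k/2}\frac{s^4}{144}\Big(2k-\frac{17s}9\Big)ds=\frac{131}{4976640}\,k^6 \ .
\]
The difference of the two coefficients is the stated number.
\end{proof}

Since $4^6v_2=5873/6075$, the proof of Theorem B is complete.

\begin{oss} Without the variable $p$, the same count gives $\frac1{180}-\frac1{1728}=\frac{43}{8640}$. Multiplying by $(2\pi^2)^3$ and dividing by two for the hyperelliptic involution, we recover the known Weil-Petersson volume $43\pi^6/2160$ of $\mathcal M_2$.
\end{oss}

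\end{document}
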